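\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,array}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\mathrm{d}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\title{Level Crossings and the Stationary Limit\\of Load Balancing in Nondegenerate Slowdown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We give a short proof of You's stationary limit theorem for many-server load balancing with fixed spare capacity.
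The theorem determines congestion, idleness, and mean delay from the fraction of queues that hold waiting jobs.
We read the population density from an exact level-crossing identity.
One Lyapunov function gives stability and the necessary moment bounds, and one truncated quadratic function shows that join-idle-queue is the extreme case.
The proof needs only continuity of the occupancy function, and it also yields a uniform local limit theorem for the total number of jobs.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

When jobs are committed to a server on arrival, some servers may stand idle while jobs wait at others.
The resulting congestion depends on the routing policy.
This dependence is visible in Atar's nondegenerate slowdown (NDS) regime~\cite{Atar}, where the number $N$ of servers grows and the spare capacity $\beta$ stays fixed.
Gupta and Walton~\cite{GW} found the NDS diffusion limit of join-the-shortest-queue (JSQ) and put forward corresponding approximations for join-idle-queue (JIQ)~\cite{Lu} and idle-one-first (I1F).

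You~\cite[Theorem~1]{You} recently proved a general limit theorem for the stationary distributions in this regime.
It covers policies that use an idle server when there is one and otherwise do at least as well as uniform routing.
Its hypothesis is that the fraction of queues with waiting jobs is close to a function $A$ of the population per server.
The function $A$ then determines the joint limit of population and idleness, as well as the mean delays, and it must lie between the functions belonging to JIQ and JSQ.
We prove all conclusions of this theorem (Theorem~\ref{thm:main}) by a shorter and more elementary argument, based on three observations.

First, the stationary population $S_N$ and the number $I_N$ of idle servers satisfy the exact identity
\[
 (N-\beta)\,\Pp(S_N=s)=\E\bigl[(I_N-\beta)\ind_{\{S_N\le s\}}\bigr].
\]
The left side is essentially the density of $S_N/N$.
The identity shows that this density is bounded, that it converges pointwise, and that its limit solves a first-order linear differential equation.

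Second, the drifts that control large populations can be added before any expectation is taken.
Their harmful terms cancel state by state, so one application of Foster's criterion gives both stability and the two moment bounds we need.

Third, the comparison with JIQ says that an arrival finding $x$ jobs per server sees an idle server with limiting probability at most $1/x$.
This follows from the drift of a truncated sum of squared queue lengths.
The limiting distribution of the individual queue lengths is not needed.

\paragraph{Relation to earlier work.}
The proof in~\cite{You} is the only earlier proof of Theorem~\ref{thm:main} known to us.
Table~\ref{tab:comparison} lists the parts of it that we replace.
No result of that paper is used in our proof.

\begin{table}[htbp]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.15\textwidth}>{\raggedright\arraybackslash}p{0.49\textwidth}>{\raggedright\arraybackslash}p{0.28\textwidth}@{}}
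\toprule
Step & Proof in~\cite{You} & Present proof\\
\midrule
Stability and moments & An exponential Lyapunov function, tail estimates, and successive bounds on idleness, population, and mixed moments (Lemmas~1 and~2, Theorem~5, Proposition~2) & One Lyapunov function (Proposition~\ref{prop:moments})\\
Population law & Limits of two measures, a distributional balance equation, and an identification theorem that excludes a boundary atom (Lemma~3, Theorem~6) & An exact formula for the density (Lemma~\ref{lem:crossing})\\
Lower bound on $A$ & Local control of queue tails and a recursion for an infinite sequence of limiting occupancy measures (Lemma~7) & One truncated test function (Lemma~\ref{lem:service})\\
\bottomrule
\end{tabular}
\caption{The three main steps in the two proofs. Numbers in the middle column refer to~\cite{You}.}
\label{tab:comparison}
\end{table}

Several ingredients come from You's paper.
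The three terms of our Lyapunov function are variants of test functions used there.
In particular, we borrow the idea of multiplying $\binom{I_N}{2}$ by the sum of squared waiting counts and applying Cauchy--Schwarz~\cite[Lemma~2 and Theorem~5]{You}.
We also follow~\cite{You} in localizing balance equations with a smooth function of the population, and in deriving the geometric law of idleness from such an equation.
That law appears for JSQ in~\cite{GW}.

The use of polynomial drifts in steady state belongs to the method developed by Eryilmaz and Srikant~\cite{ES}.
Balancing the crossings of a population level is classical.
For shortest-queue routing, Halfin~\cite{Halfin} used balance equations to bound the population law with two servers, and Lin and Raghavendra~\cite{LR} approximated the population by a birth--death process.

\paragraph{Organization.}
Section~\ref{sec:model} states the assumptions and the theorem.
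Section~\ref{sec:estimates} proves the estimates for a fixed number of servers, and Section~\ref{sec:proof} passes to the limit.

\section{Routing conditions and the stationary limit}
\label{sec:model}

Fix $\beta>0$.
For each integer $N>\beta$, consider $N$ servers, each with its own unbounded first-come, first-served queue.
Jobs arrive in a Poisson stream of rate $\lambda_N=N-\beta$ and have independent exponential service requirements of mean one.
The state $q\in\N_0^N$, where $\N_0=\{0,1,\ldots\}$, lists the numbers of jobs at the servers, counting those in service.
A job that finds state $q$ is assigned at once and permanently to a server $\iota$, whose distribution depends only on $q$ and $N$.

\begin{assumption}[Routing]
\label{ass:routing}
In each state $q$, the selected server is idle if some server is idle, and
\begin{equation}
 \Pp(q_\iota\ge m\mid q)\le\frac1N\,\#\{i:q_i\ge m\},\qquad m\in\N_0.
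 \label{eq:routing}
\end{equation}
\end{assumption}

Proposition~\ref{prop:moments} shows that the chain then has a unique stationary law.
For a vector $Q^N$ with this law, put
\[
 S_N=\sum_iQ_i^N,\qquad X_N=\frac{S_N}N,\qquad
 I_N=\#\{i:Q_i^N=0\},\qquad Z_N=\#\{i:Q_i^N\ge2\}.
\]
Let $T_N^{\mathrm w}$ and $T_N^{\mathrm s}$ be the stationary waiting and sojourn times.
We write $\E[Y;B]$ for $\E[Y\ind_B]$ and $\Rightarrow$ for weak convergence.

\begin{assumption}[Occupancy]
\label{ass:occupancy}
There is a continuous function $A:(1,\infty)\to(0,1]$ such that, for each compact $K\subset(1,\infty)$,
\begin{equation}
 \E\left[(I_N+1)\left|\frac{Z_N}N-A(X_N)\right|;\,X_N\in K\right]\longrightarrow0
 \qquad\text{as }N\to\infty.
 \label{eq:occupancy}
\end{equation}
\end{assumption}

These are the assumptions of~\cite[Theorem~1]{You}, except that $A$ is there required to be locally Lipschitz.
Separate results of that paper verify~\eqref{eq:occupancy} for JSQ and I1F with $A(x)=\min\{x-1,1\}$, and for JIQ with $A(x)=(x-1)/x$.

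For $x>1$, define
\begin{equation}
 g(x)=\frac{1-A(x)}{A(x)},\qquad
 p_{g,\beta}(x)=\frac1{C_{g,\beta}}\exp\left\{-\beta x+\int_2^xg(u)\,\dd u\right\},
 \label{eq:density}
\end{equation}
where $C_{g,\beta}$ is the integral of the exponential factor over $(1,\infty)$.
Set $p_{g,\beta}(x)=0$ for $x\le1$.

\begin{theorem}[Stationary limit in NDS; You~\cite{You}]
\label{thm:main}
Suppose that Assumptions~\ref{ass:routing} and~\ref{ass:occupancy} hold.
Then $0<C_{g,\beta}<\infty$ and
\begin{equation}
 \frac{x-1}x\le A(x)\le\min\{x-1,1\},\qquad x>1.
 \label{eq:bounds}
\end{equation}
Moreover, $(X_N,I_N)\Rightarrow(X,I)$, where $X$ has density $p_{g,\beta}$ and, with $0^0=1$,
\begin{equation}
 \Pp(I=i\mid X=x)=A(x)\{1-A(x)\}^i,\qquad i\in\N_0.
 \label{eq:geometric}
\end{equation}
The convergence of $X_N$ holds in Wasserstein distance of each order $r\in[1,2)$.
The sequence $(I_N)$ is uniformly integrable, $\E[I\mid X=x]=g(x)$, and $\E I=\beta$.
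Finally,
\[
 \E T_N^{\mathrm w}\to\E(X-1),\qquad
 \E T_N^{\mathrm s}\to\E X,\qquad
 \Pp(T_N^{\mathrm w}=0)\to\E[1-A(X)].
\]
\end{theorem}

Our proof also gives convergence of the individual probabilities, which is not stated in~\cite{You}.

\begin{corollary}[Local limit theorem]
\label{cor:local}
Under the same assumptions,
\[
 \sup_{s\in\N_0}\bigl|N\,\Pp(S_N=s)-p_{g,\beta}(s/N)\bigr|\longrightarrow0.
\]
\end{corollary}

\section{Uniform estimates for a fixed system}
\label{sec:estimates}

This section uses only Assumption~\ref{ass:routing}.
We drop the index $N$ and regard $S,X,I,Z$ as functions of the state; expectations are stationary.
The constants $C$ depend only on $\beta$, and the constants $C_h$ only on $\beta$ and a function $h$.
Put
\[
 w_i=(q_i-1)^+,\qquad W=\sum_iw_i=S-N+I,\qquad P_2=\sum_iw_i^2,\qquad U=(S-N)^+.
\]
Then $U\le W$, with equality when $I=0$.
Exactly $Z$ of the $w_i$ are nonzero, so $Z\le W$, and Cauchy--Schwarz gives $W^2\le ZP_2$.

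Let $\cL$ be the generator of the chain.
The population $S$ steps up at rate $\lambda$ and down at rate $N-I$.
The idleness $I$ steps up at rate $N-I-Z$ and down at rate $\lambda\ind_{\{I>0\}}$.
The total jump rate is at most $2N$, so $\E\cL\Psi=0$ for every bounded function $\Psi$.

\subsection{Drift inequalities and moment bounds}

For a nondecreasing function $f$ on $\N_0$ with $f(0)=0$, and for $k\in\N_0$, define
\[
 \Phi_f=\sum_i\sum_{j=1}^{w_i}f(j),\qquad G_k=\binom{(I-k)^+}{2}.
\]

\begin{lemma}[Drifts of waiting jobs and idleness]
\label{lem:drifts}
In every state,
\begin{align}
 \cL\Phi_f&\le\ind_{\{I=0\}}\sum_i\{f(w_i+1)-f(w_i)\}-\ind_{\{I>0\}}\sum_if(w_i),
 \label{eq:drift-waiting}\\
 \cL G_k&\le(1+\beta)N\ind_{\{I>k\}}-(I-k)^+Z.
 \label{eq:drift-idle}
\end{align}
\end{lemma}

\begin{proof}
Service completions contribute $-\sum_if(w_i)$ to $\cL\Phi_f$.
If $I>0$, an arrival joins an idle server and leaves $\Phi_f$ unchanged.
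If $I=0$, then $q_i=w_i+1$ for all $i$, and an arrival raises $\Phi_f$ by $f(q_\iota)$.
By~\eqref{eq:routing}, monotonicity of $f$, and $\lambda\le N$, arrivals then contribute at most $\sum_if(w_i+1)$.
This proves~\eqref{eq:drift-waiting}.

Put $J=(I-k)^+$.
An upward step of $I$ raises $G_k$ by $J$, and a downward step lowers it by $J-\ind_{\{I>k\}}$.
Hence
\[
 \cL G_k=(\beta-I-Z)J+\lambda\ind_{\{I>k\}},
\]
and~\eqref{eq:drift-idle} follows from $0\le J\le N\ind_{\{I>k\}}$.
\end{proof}

We use the following form of Foster's criterion.
Suppose that an irreducible chain on a countable set has bounded jump rates and that $\cL V\le b-F$, where $b$ is a constant, $V$ and $F$ are finite and nonnegative, and $F$ has finite sublevel sets.
Then the chain is positive recurrent and $\E F\le b$.
This is~\cite[Theorems~11.3.4 and~14.3.7]{MT}, applied to the uniformized chain.

\begin{proposition}[Stability and moments]
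\label{prop:moments}
The chain has a unique stationary law, and
\[
 \E X^2\le C,\qquad \E[P_2;\,I>0]\le CN.
\]
\end{proposition}

\begin{proof}
Let $\sigma(n)=\sum_{1\le j\le n}j^2$, which is zero for $n\le0$, and let $\Phi=\sum_i\sigma(w_i)$.
Our Lyapunov function is
\[
 V=\sigma(S-N)+G_0P_2+(2+\beta)N\Phi.
\]
The first term provides negative drift at large populations, and each later term cancels the harmful part of the drift of the one before it.

The rates of $S$ give
\begin{equation}
 \cL\sigma(S-N)\le\lambda(U+1)^2-(N-I)U^2\le-\beta U^2+IW^2+N(2U+N).
 \label{eq:first}
\end{equation}
Next, $P_2$ increases only when an arrival finds $I=0$, and $G_0=0$ after such an arrival.
Every transition $q\to q'$ therefore satisfies $G_0(q')P_2(q')\le G_0(q')P_2(q)$.
Together with~\eqref{eq:drift-idle} and $W^2\le ZP_2$, this gives
\begin{equation}
 \cL(G_0P_2)\le P_2\,\cL G_0\le-IW^2+(1+\beta)NP_2\ind_{\{I>0\}}.
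 \label{eq:second}
\end{equation}
Finally, \eqref{eq:drift-waiting} with $f(j)=j^2$, and $W=U$ on $\{I=0\}$, give
\begin{equation}
 \cL\Phi\le-P_2\ind_{\{I>0\}}+2U+N.
 \label{eq:third}
\end{equation}
Adding~\eqref{eq:first}, \eqref{eq:second}, and $(2+\beta)N$ times~\eqref{eq:third}, we obtain
\[
 \cL V\le(3+\beta)N(2U+N)-\beta U^2-NP_2\ind_{\{I>0\}}
 \le CN^2-\frac\beta2U^2-NP_2\ind_{\{I>0\}}.
\]
Every state leads to the empty state, so there is exactly one closed communicating class, and it carries any stationary law.
Foster's criterion applies on this class with $F=\frac\beta2U^2+NP_2\ind_{\{I>0\}}$ and gives $\E F\le CN^2$.
Both bounds follow, since $X\le1+U/N$.
\end{proof}

\subsection{Level crossings of the population}

Define
\[
 p_N(x)=\lambda\,\Pp(S=\lfloor Nx\rfloor),\qquad x\in\R.
\]
If $\xi$ is uniform on $[0,1)$ and independent of $S$, then $(N/\lambda)p_N$ is the density of $X+\xi/N$.

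\begin{lemma}[Exact formula for the density]
\label{lem:crossing}
We have $\E I=\beta$ and
\begin{equation}
 p_N(x)=\E[I-\beta;\,X\le x]\le\beta,\qquad x\in\R.
 \label{eq:crossing}
\end{equation}
\end{lemma}

\begin{proof}
For $s\in\N_0$, the bounded function $\min\{S,s\}$ has drift $(I-\beta)\ind_{\{S\le s\}}-\lambda\ind_{\{S=s\}}$.
Thus $\lambda\Pp(S=s)=\E[I-\beta;\,S\le s]$.
Letting $s\to\infty$ gives $\E I=\beta$, and taking $s=\lfloor Nx\rfloor$ gives~\eqref{eq:crossing} for $x\ge0$.
For $x<0$, both sides of the identity vanish.
\end{proof}

\subsection{Balance at a given population level}

The population per server moves slowly, so the identity $\E\cL\Psi=0$ remains approximately true after weighting by a function of $X$.
Let $\mathcal H$ be the set of twice continuously differentiable functions on $\R$ with compact support in $(1,\infty)$.

\begin{lemma}[Localized balance]
\label{lem:local}
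Suppose that $|\Psi|\le\kappa(S+1)$ and that each transition changes $\Psi$ by at most $\kappa$.
Then $|\E[h(X)\cL\Psi]|\le C_h\kappa$ for every $h\in\mathcal H$.
\end{lemma}

\begin{proof}
The function $h(X)\Psi$ has finite support, so the product rule gives
\[
 0=\E[h(X)\cL\Psi]+\E[\Psi\,\cL h(X)]+\E\Gamma,
\]
where $\Gamma$ is the sum, over transitions, of the rate times the product of the increments of $h(X)$ and $\Psi$.
Each jump of $X$ has size $1/N$, so $|\Gamma|\le2\kappa\|h'\|_\infty$.
By Taylor's formula,
\[
 |\cL h(X)|\le\frac{(I+\beta)\|h'\|_\infty+\|h''\|_\infty}{N}.
\]
Moreover, $\cL h(X)=0$ unless $X$ is within distance one of the support of $h$, and in that case $|\Psi|\le C_h\kappa N$.
Since $\E I=\beta$, the claim follows.
\end{proof}

The next estimate will give the lower bound on $A$.

\begin{lemma}[Probability of finding an idle server]
\label{lem:service}
For every nonnegative $h\in\mathcal H$,
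\[
 \E[Xh(X);\,I>0]\le\E h(X)+C_hN^{-1/2}.
\]
\end{lemma}

\begin{proof}
Take $f(j)=\min\{j,\sqrt N\}$.
Its increments are at most one, and $f(j)\ge j-j^2/\sqrt N$.
Using~\eqref{eq:drift-waiting} and then $W\ge S-N$, we get
\[
 \cL\Phi_f\le N\ind_{\{I=0\}}-\left(W-\frac{P_2}{\sqrt N}\right)\ind_{\{I>0\}}
 \le N-S\ind_{\{I>0\}}+\frac{P_2}{\sqrt N}\ind_{\{I>0\}}.
\]
Multiply by $h(X)/N$ and take expectations.
The left side is at least $-C_hN^{-1/2}$ by Lemma~\ref{lem:local} with $\kappa=\sqrt N$.
The term containing $P_2$ is at most $C_hN^{-1/2}$ by Proposition~\ref{prop:moments}.
\end{proof}

\section{Proofs of the main results}
\label{sec:proof}

We now restore the index $N$ and reserve $X$ and $I$ for limits.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Subsequential limits.}
We have $\E X_N^2\le C$, $\E I_N=\beta$, and $0\le p_N\le\beta$.
Every subsequence therefore has a further subsequence along which $p_N(2)$ converges and $(X_N,I_N)\Rightarrow(X,I)$ in $\R\times\N_0$, for some pair $(X,I)$.
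We work along such a subsequence until the law of $(X,I)$ has been identified.
The variables $X_N+\xi/N$ converge weakly to $X$ and have densities bounded by $\beta N/\lambda_N$, so $X$ has no atoms.
Since $X_N\ge1-I_N/N$, it follows that $X>1$ almost surely.

\emph{Conditional law of idleness.}
Fix $i\in\N_0$ and $h\in\mathcal H$.
The function $\ind_{\{I_N\le i\}}$ has drift
\[
 \lambda_N\ind_{\{I_N=i+1\}}-(N-i-Z_N)\ind_{\{I_N=i\}}.
\]
Apply Lemma~\ref{lem:local} with $\kappa=1$, divide by $N$, and replace $Z_N/N$ by $A(X_N)$ using~\eqref{eq:occupancy}.
In the limit,
\[
 \E[h(X);\,I=i+1]=\E[h(X)\{1-A(X)\};\,I=i].
\]
As $h$ is arbitrary, $\Pp(I=i+1\mid X)=\{1-A(X)\}\Pp(I=i\mid X)$ almost surely.
These probabilities sum to one, which proves~\eqref{eq:geometric}.
In particular, $\E[I\mid X]=g(X)$.

\emph{Mean idleness on an interval.}
Fix $1<u<v$ and put $\delta=\min_{[u,v]}A>0$.
For $k\ge1$, taking expectations in~\eqref{eq:drift-idle} and using Markov's inequality gives
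\[
 \E[(I_N-k)^+Z_N/N]\le(1+\beta)\Pp(I_N>k)\le\frac{(1+\beta)\beta}k.
\]
On $\{u<X_N\le v\}$ we have $\delta\le Z_N/N+|Z_N/N-A(X_N)|$, so~\eqref{eq:occupancy} yields
\[
 \limsup_N\E[(I_N-k)^+;\,u<X_N\le v]\le\frac{(1+\beta)\beta}{\delta k}.
\]
Write $I_N=\min\{I_N,k\}+(I_N-k)^+$.
Weak convergence applies to the bounded part, because $X$ has no atoms.
Letting $N\to\infty$ and then $k\to\infty$, we obtain
\begin{equation}
 \E[I_N;\,u<X_N\le v]\longrightarrow\E[I;\,u<X\le v]=\E[g(X);\,u<X\le v].
 \label{eq:interval}
\end{equation}

\emph{Population density.}
By~\eqref{eq:crossing} and~\eqref{eq:interval},
\[
 p_N(v)-p_N(u)\longrightarrow\E[g(X)-\beta;\,u<X\le v],\qquad 1<u<v.
\]
Since $p_N(2)$ converges, $p_N$ converges pointwise on $(1,\infty)$ to a function $p$ with values in $[0,\beta]$.
By bounded convergence, $\Pp(u<X\le v)=\int_u^vp(x)\,\dd x$, so $p$ is a density of $X$.
Hence
\[
 p(v)-p(u)=\int_u^v\{g(x)-\beta\}p(x)\,\dd x.
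\]
Because $g$ is continuous, $p$ is continuously differentiable and $p'=(g-\beta)p$.
Thus $p$ is a constant multiple of the exponential factor in~\eqref{eq:density}.
Its integral is one, so $0<C_{g,\beta}<\infty$ and $p=p_{g,\beta}$.

The law of $(X,I)$ does not depend on the subsequence, so the whole sequence $(X_N,I_N)$ converges.
For $r<2$, the bound on $\E X_N^2$ gives $\E X_N^r\to\E X^r$.
Weak convergence together with convergence of $r$th moments is equivalent to Wasserstein convergence of order $r\ge1$~\cite[Theorem~6.9]{Villani}.

\emph{Bounds on the occupancy function.}
Let $h\in\mathcal H$ be nonnegative.
The inequality $Z_N/N\le X_N-1+I_N/N$, with~\eqref{eq:occupancy} and $\E I_N=\beta$, gives
\[
 \E[h(X)A(X)]\le\E[h(X)(X-1)].
\]
Lemma~\ref{lem:service}, with $\Pp(I>0\mid X)=1-A(X)$, gives
\[
 \E[h(X)X\{1-A(X)\}]\le\E h(X).
\]
Since $p>0$ and $A$ is continuous, we conclude that $A(x)\le x-1$ and $x\{1-A(x)\}\le1$ for every $x>1$.
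Together with $A\le1$, this is~\eqref{eq:bounds}.

\emph{Uniform integrability.}
By Fatou's lemma, $\int gp=\E I\le\beta$.
Therefore $p'=(g-\beta)p$ is integrable on $(1,\infty)$, and $p$ has finite limits at both ends.
The limit at infinity is zero because $p$ is integrable.
The limit at one is zero because $p(x)/(x-1)\le p(x)/A(x)=\{1+g(x)\}p(x)$ is integrable.
Hence $\E I-\beta=\int_1^\infty p'=0$.
For each $k$, it follows that
\[
 \E(I_N-k)^+=\beta-\E\min\{I_N,k\}\longrightarrow\E(I-k)^+.
\]
The right side tends to zero as $k\to\infty$, and each $I_N$ is bounded, so $(I_N)$ is uniformly integrable.

\emph{Delays.}
Little's law~\cite{Little} gives $\E T_N^{\mathrm s}=\E S_N/\lambda_N\to\E X$, and $\E T_N^{\mathrm w}=\E T_N^{\mathrm s}-1$.
A job starts service at once exactly when it finds an idle server.
Poisson arrivals see the stationary state~\cite{Wolff}, so
\[
 \Pp(T_N^{\mathrm w}=0)=\Pp(I_N>0)\longrightarrow\Pp(I>0)=\E[1-A(X)].\qedhere
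\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
By Theorem~\ref{thm:main}, the distribution functions $\Pp(X_N\le x)$ and $\beta^{-1}\E[I_N;\,X_N\le x]$ converge pointwise to the continuous distribution functions $\Pp(X\le x)$ and $\beta^{-1}\E[I;\,X\le x]$.
Such convergence is uniform in $x$.
By~\eqref{eq:crossing}, $p_N(x)$ therefore converges uniformly to $\E[I-\beta;\,X\le x]$.
This limit is zero for $x\le1$ and equals $\int_1^xp'=p_{g,\beta}(x)$ for $x>1$.
It remains to note that $N\Pp(S_N=s)=(N/\lambda_N)p_N(s/N)$, where $p_N\le\beta$ and $N/\lambda_N\to1$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The proof separates the roles of the two assumptions.
The comparison with uniform routing enters only through~\eqref{eq:drift-waiting}, which is applied to $f(j)=j^2$ for the moment bounds and to $f(j)=\min\{j,\sqrt N\}$ for the comparison with JIQ.
The weight $I_N$ in the occupancy assumption enters only through~\eqref{eq:interval}.
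Once that limit is known, the level-crossing identity gives the population density directly.

We have not revisited the other results of~\cite{You}, which verify the occupancy assumption for particular policies and treat growing spare capacity, process limits, and delay distributions.
Since~\eqref{eq:crossing} is exact, it may be a useful starting point for rates of convergence when the error in~\eqref{eq:occupancy} can be quantified.

\begin{thebibliography}{11}

\bibitem{Atar}
R.~Atar.
A diffusion regime with nondegenerate slowdown.
\emph{Operations Research}, 60(2):490--500, 2012.

\bibitem{ES}
A.~Eryilmaz and R.~Srikant.
Asymptotically tight steady-state queue length bounds implied by drift conditions.
\emph{Queueing Systems}, 72:311--359, 2012.

\bibitem{GW}
V.~Gupta and N.~Walton.
Load balancing in the nondegenerate slowdown regime.
\emph{Operations Research}, 67(1):281--294, 2019.

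\bibitem{Halfin}
S.~Halfin.
The shortest queue problem.
\emph{Journal of Applied Probability}, 22(4):865--878, 1985.

\bibitem{LR}
H.-C. Lin and C.~S. Raghavendra.
An approximate analysis of the join the shortest queue (JSQ) policy.
\emph{IEEE Transactions on Parallel and Distributed Systems}, 7(3):301--307, 1996.

\bibitem{Little}
J.~D.~C. Little.
A proof for the queuing formula: $L=\lambda W$.
\emph{Operations Research}, 9(3):383--387, 1961.

\bibitem{Lu}
Y.~Lu, Q.~Xie, G.~Kliot, A.~Geller, J.~R. Larus, and A.~Greenberg.
Join-Idle-Queue: A novel load balancing algorithm for dynamically scalable web services.
\emph{Performance Evaluation}, 68(11):1056--1071, 2011.

\bibitem{MT}
S.~P. Meyn and R.~L. Tweedie.
\emph{Markov Chains and Stochastic Stability}.
Springer, 1993.

\bibitem{Villani}
C.~Villani.
\emph{Optimal Transport: Old and New}.
Springer, 2009.

\bibitem{Wolff}
R.~W. Wolff.
Poisson arrivals see time averages.
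\emph{Operations Research}, 30(2):223--231, 1982.

\bibitem{You}
W.~You.
Routing information and stationary limits in many-server load balancing.
arXiv:2611.19766, 2026.

\end{thebibliography}
\end{document}
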